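\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\haar}{\mathrm{m}}
\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}

\title{Positive Density for Almost All Supercritical Affine Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Erd\H{o}s showed that the orbit of a positive integer under finitely many maps $x\mapsto a_ix+b_i$ has density zero when $\sum1/a_i<1$. We prove that this threshold is exact for almost all systems: if the slopes are distinct and $\sum1/a_i>1$, then for a density-one set of integer translations every orbit has positive lower density. For pairwise coprime slopes we also determine the density: it is the Haar measure of the profinite closure of the orbit.
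\end{abstract}

\section{Introduction}

Fix integers $a_1,\ldots,a_k\geq2$. Given positive integers $b_1,\ldots,b_k$ and $s$, put $T_i(x)=a_ix+b_i$, and let $S$ be the smallest set that contains $s$ and is closed under $T_1,\ldots,T_k$. Deciding when the orbit $S$ has positive density is a problem going back to Klarner and Rado and to Erd\H{o}s and Graham \cite{KR,EG}; see \cite{Lagarias} and \cite[Problem~1]{Kalmynin}. Erd\H{o}s proved that the density is zero if $\sum1/a_i<1$ \cite{KR}. We prove the converse in the supercritical range $\sum1/a_i>1$ for almost all translations. A property holds for \emph{almost all} $b$ if the proportion of vectors $b\in\{1,\ldots,B\}^k$ having it tends to $1$ as $B\to\infty$.

\begin{theorem}\label{thm:main}
Suppose that $\sum_i1/a_i>1$ and that the slopes are not all powers of one integer. Then, for almost all $b$, the orbit of every positive integer has positive lower density. Moreover, for almost all $b$, the self-similar set $K=\bigcup_iT_i^{-1}(K)\subseteq\R$ has positive Lebesgue measure.
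\end{theorem}

The second hypothesis follows from the first when the slopes are distinct. Some exceptional vectors are unavoidable: if $b_i=t(a_i-1)$ for all $i$, then the maps commute and $|S\cap[1,x]|=O((\log x)^k)$.

Our second result is a local--global principle. Let $\haar$ be Haar probability measure on $\Zh=\prod_p\Z_p$, and let $\overline S$ be the closure of $S$ in $\Zh$. Thus $\haar(\overline S)$ is the limiting proportion of the residue classes modulo $n!$ that meet $S$. It is the upper bound for the density that is imposed by congruences.

\begin{theorem}\label{thm:local}
Suppose that the slopes are distinct and that no subfamily of them has reciprocal sum exactly $1$; this holds, for instance, if they are pairwise coprime. Then, for almost all $b$, every orbit $S$ has a natural density, and
\[
\lim_{x\to\infty}\frac{|S\cap[1,x]|}{x}=\haar(\overline S).
\]
This density is positive if and only if $\sum_i1/a_i>1$.
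\end{theorem}

For example, almost every system with slopes $2,3,5$ has all its orbits of positive natural density, whereas every orbit with slopes $2,3,7$ has density zero. The exceptional set is not described explicitly, so the theorems do not decide any one prescribed system. We also do not treat slopes that are all powers of one integer.

A supercritical semigroup is never free, and averaging over $b\in\{1,\ldots,B\}^k$ controls its coincidences only for slopes up to about $B$. The proof passes from this range to all scales in two stages. First, a collision estimate and a Fourier decay estimate show that the compositions of a certain slope $q=B^{O(1)}$ have translations covering nearly all of a long arithmetic progression. After a change of variable, the semigroup therefore contains the maps $x\mapsto P_ix+d$ for nearly all digits $d$ in two multiplicatively independent bases $P_1,P_2$. Either base alone may give a set of density zero. In the second stage we choose the base afresh at each step so as to avoid the missing digits. This is an oriented percolation problem in the environment $(P_1^{u_1}P_2^{u_2}x\bmod1)_{u}$, and it is solved by a multiscale argument.

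Most earlier work concerns the critical case $\sum1/a_i=1$ or systems without overlaps. Exact covering systems have orbits of positive density, by Shamazov and Talambutsa \cite{ST}, while Kalmynin \cite{Kalmynin} proved that Klarner's six free systems with slopes $2,3,6$ have density zero. Miao and Xu \cite{MX} obtained renewal asymptotics for forward orbits. Klarner \cite{Klarner81,Klarner88} treated slopes that are powers of one integer by algorithmic and automata-theoretic methods. The closest predecessor, and our starting point, is Korsky's solution of Hofstadter's $ab-1$ problem \cite{Korsky}. He proves positive lower density for the supercritical system $x\mapsto ax-1$, $a\in\{2,3,5,9,14\}$, by counting distinct maps of a common slope. We count such maps too. His proof rests on an explicit interval partition and a drift computation for those five maps, and we know of no earlier positive-density theorem covering typical systems with given supercritical slopes.

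Several tools come from the theory of self-similar sets. For distinct slopes and Lebesgue-almost every \emph{real} vector $b$, the set $K$ has positive measure by transversality \cite{SS}. That result gives no information about integer vectors, all of which have exact overlaps. We use the device of fixing letter frequencies to obtain a common slope \cite{PS}, the Erd\H{o}s--Kahane digit argument \cite{Erdos40,Kahane}, and Shmerkin's splitting of a measure into a spread factor and a factor with Fourier decay \cite{Shmerkin}. The hierarchy of defects in Section~\ref{sec:perc} follows the method of sparse islands, which originates with G\'acs, in the form given in \cite{DRS}. Point-dependent sequences of bases also occur in Jiang and Xi's construction of self-similar subsets of the line with positive measure and empty interior \cite{JX}, which is the nearest precedent we know for that section.

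\section{Words with a Common Slope}\label{sec:words}

In Sections~\ref{sec:words}--\ref{sec:digits} the slopes satisfy the hypotheses of \thmref{thm:main}; in particular $k\geq3$. The vector $b$ is uniform in $\{1,\ldots,B\}^k$, and $\PP_b,\EE_b$ refer to this choice. Implied constants may depend on the slopes and on the parameter $\delta$ introduced below. We write $\T=\R/\Z$ and $e(\theta)=e^{2\pi i\theta}$, and $\|\cdot\|$ is the distance to the nearest integer point in the maximum norm.

For a word $w=i_1\cdots i_n$, write
\[
T_w(x)=T_{i_1}\circ\cdots\circ T_{i_n}(x)=Q_wx+C_w.
\]
Then $C_w=\langle\alpha(w),b\rangle$, where $\alpha(w)=\sum_jQ_{i_1\cdots i_{j-1}}\mathbf e_{i_j}\in\Z^k$. We have
\begin{equation}\label{eq:basic}
C_{ww'}=C_w+Q_wC_{w'},\qquad
\sum_i(a_i-1)\alpha_i(w)=Q_w-1,\qquad
0\leq C_w\leq BQ_w.
\end{equation}
Put $D(P)=\{C_w:Q_w=P\}$.

Let $\sigma>1$ satisfy $\sum a_i^{-\sigma}=1$, and let $\mathcal U$ be the set of words containing each letter $i$ exactly $\lfloor La_i^{-\sigma}\rfloor$ times. These words have a common slope $Q'$, and Stirling's formula gives $\log|\mathcal U|=\sigma\log Q'+O(\log L)$. A \emph{block} is a word $1213u$ with $u\in\mathcal U$. Every block has slope $Q=a_1^2a_2a_3Q'$. Fix $L$ so large that every letter occurs in a block and $|\mathcal U|\geq2Q$.

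Let $X_n=C_w$, where $w$ is a concatenation of $n$ independent uniform blocks, and let $X_n'$ be an independent copy. For fixed $b$, define
\[
E_n=\sup_{t\in\R}\PP\bigl(|X_n-X_n'-t|\leq2B\bigr),\qquad
\Lambda_n=Q^n\,\PP\bigl(X_n\equiv X_n'\bmod Q^n\bigr).
\]

\begin{lemma}\label{lem:collision}
Outside a set of $b$ of probability $o(1)$, we have $Q^nE_n\leq B^{o(1)}$ and $\Lambda_n\leq B^{o(1)}$, uniformly for $0\leq n\leq C\log B$, for each fixed $C$.
\end{lemma}

\begin{proof}
Both quantities are submultiplicative. Indeed, for $n\geq1$ write $X_{n+n'}=X_n+Q^nZ$, with $Z$ an independent copy of $X_{n'}$. If $|X_{n+n'}-X'_{n+n'}-t|\leq2B$, then $|Z-Z'-t/Q^n|\leq2B$ by \eqref{eq:basic}. Conditioning on $Z,Z'$ gives $E_{n+n'}\leq E_nE_{n'}$. A congruence modulo $Q^{n+n'}$ requires $X_n\equiv X'_n\pmod{Q^n}$, and then prescribes $Z-Z'$ modulo $Q^{n'}$. By Cauchy--Schwarz the zero class is the most likely one, so $\Lambda_{n+n'}\leq\Lambda_n\Lambda_{n'}$.

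We next show that
\begin{equation}\label{eq:real}
\EE_b[E_n]\ll Q^{-n}\qquad(Q^n\leq B).
\end{equation}
Suppose that two concatenations $w,w'$ of $n$ blocks agree in their last $j$ blocks and differ in the preceding one. Write $w=xiy$ and $w'=x'i'y$ with letters $i\neq i'$, and put $P=Q^n/Q_y\geq Q^{n-j-1}$. The block containing $i'$ begins with $1213$. Hence some $m\in\{1,2\}\setminus\{i\}$ has $\alpha_m(x')\geq Q_{x'}/Q$. Since $Q_{x'}\leq P/2$, \eqref{eq:basic} gives
\[
\alpha_i(x'i')=\alpha_i(x')\leq\frac{P(1-1/Q)}{2(a_i-1)}\leq\frac{P(1-1/Q)}{a_i},
\qquad\text{while}\qquad
\alpha_i(xi)\geq\frac P{a_i}.
\]
The suffix $y$ contributes equally to $\alpha(w)$ and $\alpha(w')$. Thus $\alpha_i(w)-\alpha_i(w')\geq Q^{n-j-3}$. Varying only $b_i$, we obtain
\[
\PP_b\bigl(|C_w-C_{w'}|\leq B\bigr)\ll Q^{j-n}+B^{-1}\ll Q^{j-n}.
\]
The last $j$ blocks agree with probability at most $(2Q)^{-j}$. Summing over $0\leq j\leq n$ gives $\EE_b\PP(|X_n-X'_n|\leq B)\ll Q^{-n}$. Partitioning $\Z$ into intervals of length $B$ and applying Cauchy--Schwarz shows that $E_n\ll\PP(|X_n-X_n'|\leq B)$. This proves \eqref{eq:real}.

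We deduce a bound for $\Lambda_n$ by specialization. Put $n'=\lceil\sqrt n\rceil$ and $B_0=Q^{n'}$. By \eqref{eq:real} with $B_0$ in place of $B$, some $b^0\in\{1,\ldots,B_0\}^k$ has $E_{n'}\ll Q^{-n'}$. For this vector, submultiplicativity gives $E_n\leq Q^{-n}e^{O(\sqrt n)}$. Since $|X_n-X'_n|\leq B_0Q^n$, it follows that
\[
\Lambda_n(b^0)\leq(2B_0+1)Q^nE_n\leq e^{O(\sqrt n)}.
\]
Now let $Q^n\leq B$. For an integer vector $g$, we have
\[
\PP_b\bigl(Q^n\mid\langle g,b\rangle\bigr)\leq2^kQ^{-n}\gcd(Q^n,g_1,\ldots,g_k).
\]
Consequently, for independent random concatenations $w,w'$,
\[
\EE_b[\Lambda_n]
\leq2^k\sum_{d\mid Q^n}d\,\PP\bigl(\alpha(w)\equiv\alpha(w')\bmod d\bigr)
\leq2^k\sum_{d\mid Q^n}d\,\PP\bigl(d\mid\langle\alpha(w)-\alpha(w'),b^0\rangle\bigr).
\]
By Cauchy--Schwarz each term in the last sum is at most $\Lambda_n(b^0)$. There are $n^{O(1)}$ terms, so $\EE_b[\Lambda_n]\leq e^{O(\sqrt n)}$.

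By Markov's inequality, with probability $1-o(1)$ we have $Q^nE_n+\Lambda_n\leq\exp((\log B)^{2/3})$ for all $n\leq\log_QB$. Submultiplicativity extends this to the stated range.
\end{proof}

Write $\widehat X_n(\theta)=\EE e(\theta X_n)$, so that $\widehat X_n(\theta)=\widehat X_j(\theta)\widehat X_{n-j}(Q^j\theta)$. Expanding the square gives
\[
\sum_{\theta\in\T:\ Q^j\theta=\varphi}|\widehat X_j(\theta)|^2\leq\Lambda_j\qquad(\varphi\in\T).
\]
The indicator of an arc of length $2/B$ is majorized by a constant multiple of a translate of $|H^{-1}\sum_{0\leq h<H}e(h\varphi)|^2$, where $H=\lfloor B/4\rfloor$. Hence the integral of $|\widehat X_{n-j}|^2$ over any such arc is $O(E_{n-j}/B)$. For every integer $M_0\geq1$ and $0\leq j\leq n$, the substitution $\varphi=Q^j\theta$ now gives
\begin{equation}\label{eq:visit}
\int_{\|M_0Q^j\theta\|\leq1/B}|\widehat X_n(\theta)|^2\,d\theta\ll\frac{M_0\Lambda_jE_{n-j}}{Q^jB}.
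\end{equation}

\section{Fourier Decay}

Number the blocks of a concatenation $0,1,\ldots$ from the left. Replacing the initial $12$ of block $j$ by $21$, or the following $13$ by $31$, preserves the slope. It changes the translation by $Q^jU$ or $Q^jV$, respectively, where
\[
U=(a_2-1)b_1-(a_1-1)b_2,\qquad
V=a_1a_2\bigl((a_3-1)b_1-(a_1-1)b_3\bigr).
\]
The pair $(U,V)$ lies in $[-QB,QB]^2$ and takes each value with probability at most $B^{-2}$. Put
\[
Y_n=\sum_{j<n}Q^j(\epsilon_jU+\epsilon_j'V),
\]
where the $\epsilon_j,\epsilon'_j$ are independent uniform bits, independent of $X_n$. Then $X_n+Y_n\in D(Q^n)$, and
\begin{equation}\label{eq:cos}
|\widehat Y_n(\theta)|=\prod_{j<n}|\cos(\pi Q^j\theta U)\cos(\pi Q^j\theta V)|.
\end{equation}
Set
\[
n_1=\lceil4\log_QB\rceil,\qquad j_0=\lceil\tfrac1{30}\log_QB\rceil,\qquad M_1=Q^{j_0}.
\]

\begin{lemma}\label{lem:decay}
For every $\delta>0$ there are $c\in(0,1/4]$ and an integer $M_0$ coprime to $Q$ with the following property. Put $M=M_0M_1$. For large $B$, for all $b$ outside a set of probability $\delta$, and for every $\theta\in\R$,
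\[
|\widehat Y_{n_1}(\theta)|>B^{-c}\quad\Longrightarrow\quad\|M\theta\|\leq B^{-4/5}Q^{-n_1}.
\]
\end{lemma}

\begin{proof}
Put $\tau=1/(100\log_2Q)$. Every positive integer at most $B^{3\tau}$ whose prime factors divide $Q$ is a divisor of $M_1$.

Call a time $j$ \emph{active} for $\xi\in\T^2$ if $\|Q^j\xi\|\geq1/(2Q)$. Let $r_j\in[-1/2,1/2)^2$ represent $Q^j\xi$. The integer vector $d_j=Qr_j-r_{j+1}$ has at most $(Q+2)^2$ possible values, and it vanishes at inactive times. Also,
\[
r_0=\sum_{j<n}d_jQ^{-j-1}+r_nQ^{-n}.
\]
Choose $\kappa=\kappa(Q)>0$ so small that $\sum_{i\leq\kappa n}\binom ni(Q+2)^{2i}\leq Q^{\tau n/8}$ for all $n\geq1$. Then there are sets $\Sigma_n\subseteq\T^2$ with
\[
|\Sigma_n|\leq Q^{\tau n/8}
\]
such that every $\xi$ with at most $\kappa n$ active times in $[0,n)$ lies within $Q^{-n}$ of $\Sigma_n$.

Suppose that $|\widehat Y_{n_1}(\theta)|>B^{-c}$, and put $\xi=(\theta U,\theta V)\in\T^2$. If $c=c(Q)$ is small enough, then \eqref{eq:cos} shows that $\xi$ has at most $\kappa n_1/10$ active times in $[0,n_1)$. We discard three sets of vectors $b$, none of which depends on $\theta$.

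\emph{Step 1: $\xi$ is close to a torsion point.} Since $V\xi_1=U\xi_2$ in $\T$, some $\zeta\in\Sigma_{n_1}$ satisfies
\begin{equation}\label{eq:relation}
\|V\zeta_1-U\zeta_2\|\leq\eta,\qquad \eta=2QB\cdot Q^{-n_1}.
\end{equation}
Call $\zeta\in\Sigma_{n_1}$ \emph{popular} if \eqref{eq:relation} holds for more than $B^{2-\tau}$ integer pairs in $[-QB,QB]^2$. Discard those $b$ for which an unpopular point satisfies \eqref{eq:relation}. Their probability is at most $|\Sigma_{n_1}|B^{-\tau}\ll B^{-\tau/2}$.

If $\zeta$ is popular, then for some value of $U$ there are $\gg B^{1-\tau}$ solutions $V$. Two of them differ by a positive integer $d_1\ll B^\tau$, so $\|d_1\zeta_1\|\leq2\eta$. Some class modulo $d_1$ contains $\gg B^{1-2\tau}$ solutions. Thus two solutions differ by $td_1$ with $B^{1-2\tau}\ll t\ll B$. Since $t\eta\ll B^{-2}$, we have
\[
t\|d_1\zeta_1\|=\|td_1\zeta_1\|\leq2\eta,
\]
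and so $\|d_1\zeta_1\|\ll B^{2\tau}Q^{-n_1}$. The same argument applies to $\zeta_2$. Therefore there is a torsion point $\rho\in\T^2$, of order $d$, with
\begin{equation}\label{eq:torsion}
d\ll B^{2\tau},\qquad\|\xi-\rho\|\ll B^{2\tau}Q^{-n_1}.
\end{equation}
Since $\|V\rho_1-U\rho_2\|\ll B^{-2}$ is less than $1/d$, we have $V\rho_1=U\rho_2$ in $\T$.

\emph{Step 2: the part of $d$ coprime to $Q$ is bounded.} Call a torsion point \emph{$t$-sparse} if its order lies in $(Q^{(t-1)/3},Q^{t/3}]$ and it is within $2Q^{-t}$ of $\Sigma_t$. Distinct such points are at least $Q^{-2t/3}$ apart. For large $t$ there are therefore at most $|\Sigma_t|\leq Q^{t/8}$ of them. For a point $\rho'$ of order $d'\leq B$, the solutions of $V\rho_1'=U\rho'_2$ form a lattice of index $d'$ containing $d'\Z^2$. This equation thus has probability $O(1/d')$. Discard those $b$ for which it holds at some $t$-sparse point with $t\geq t_0$ and $Q^{t/3}\leq B$. Their probability is $O(\sum_{t\geq t_0}Q^{t/8-t/3})$, which is at most $\delta/3$ for a suitable constant $t_0\geq2$.

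Let $d_0$ be the largest divisor of $d$ coprime to $Q$, and let $t\geq1$ be least with $d_0\leq Q^{t/3}$. Then $t\leq\frac1{10}\log_QB$. The interval $[j_0,n_1/2]$ contains at least $n_1/(3t)$ disjoint windows of $t$ consecutive times. One of them, starting at $j$ say, has at most $\kappa t$ active times. Hence $Q^j\xi$ is within $Q^{-t}$ of $\Sigma_t$. By \eqref{eq:torsion}, $Q^j\rho$ is within $2Q^{-t}$ of $\Sigma_t$. This point has order $d_0$, because $j\geq j_0$, and it satisfies the same linear equation as $\rho$. It follows that $t<t_0$, so $d_0\leq Q^{t_0}$.

\emph{Step 3: from $\xi$ to $\theta$.} Put $g=\gcd(U,V)$. Discard those $b$ with $|U|<B^{1-\tau}$ or $g>g_0$. Their probability is $O(B^{-\tau}+1/g_0)$, which is at most $\delta/3$ for a suitable constant integer $g_0$. By \eqref{eq:torsion},
\[
\|dU\theta\|+\|dV\theta\|\ll B^{4\tau}Q^{-n_1}.
\]
Writing $g$ as a combination of $U$ and $V$ with coefficients $O(B)$ gives $\|dg\theta\|\ll B^{1+4\tau}Q^{-n_1}$. In particular, $|U/g|\,\|dg\theta\|<1/2$, so this product equals $\|dU\theta\|$. Hence
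\[
\|dg\theta\|\ll B^{5\tau-1}Q^{-n_1}.
\]
Let $M_0$ be the largest divisor of $(g_0Q^{t_0})!$ coprime to $Q$. Then $dg\mid M$ and $M\ll B^{1/30}$. Since $\tau\leq1/100$, the lemma follows.
\end{proof}

\section{Nearly Complete Digit Sets}\label{sec:digits}

Fix $\delta$, let $B$ be large, and let $b$ lie outside the exceptional sets of Lemmas~\ref{lem:collision} and~\ref{lem:decay}. Put
\[
\ell=\lceil1/c\rceil n_1,\qquad q=Q^\ell,
\]
so that $B^4\leq q\leq B^{O(1)}$ and $M_1\mid q$. Let $\nu$ be the law of $X_\ell+Y_\ell$. It is supported on $D(q)\subseteq[0,qB]$.

\begin{lemma}\label{lem:invariant}
If $h$ is a multiple of $M$ and $|h|\leq qB^{1/2}$, then
\[
\sum_{z\in\Z}|\nu(z+h)-\nu(z)|\leq B^{-c/2}.
\]
\end{lemma}

\begin{proof}
Suppose that $|\widehat Y_\ell(\theta)|>B^{-c}$. By \eqref{eq:cos}, \lemref{lem:decay} applies to $Q^j\theta$ for every $0\leq j\leq\ell-n_1$. All the numbers $\|MQ^j\theta\|$ in this range are less than $1/(2Q)$, so each is $Q$ times the preceding one. Hence $\|M\theta\|\leq B^{-4/5}/q$ and $|e(h\theta)-1|\ll B^{-3/10}$. It follows that
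\[
|e(h\theta)-1|\,|\widehat Y_\ell(\theta)|\ll B^{-c}\qquad\text{for all }\theta.
\]

Let $\mathcal V$ be the set of $\theta\in\T$ with $\|M_0Q^j\theta\|\leq1/B$ for some $0\leq j\leq\ell$. If $\theta\notin\mathcal V$, then \lemref{lem:decay} bounds each of the $\lceil1/c\rceil$ factors $\widehat Y_{n_1}(Q^{in_1}\theta)$ of $\widehat Y_\ell(\theta)$ by $B^{-c}$. Thus $|\widehat Y_\ell(\theta)|\leq1/B$ off $\mathcal V$. Parseval's identity, \eqref{eq:visit}, and \lemref{lem:collision} give
\[
\sum_z|\nu(z+h)-\nu(z)|^2
\ll B^{-2}E_\ell+B^{-2c}\int_{\mathcal V}|\widehat X_\ell(\theta)|^2\,d\theta
\leq\frac{B^{-2c+o(1)}}{qB}.
\]
The sum has $O(qB)$ nonzero terms, and Cauchy--Schwarz finishes the proof.
\end{proof}

For $v\in\Z^2$, put
\[
|v|=\max(|v_1|,|v_1+v_2|),\qquad P^v=P_1^{v_1}P_2^{v_2}.
\]
The \emph{height} of a reduced fraction is the larger of the absolute values of its numerator and denominator. Integers $P_1,P_2\geq2$ are \emph{$\gamma$-independent} if $P^v$ has height at least $(P_1P_2)^{\gamma|v|}$ for every $v\in\Z^2$.

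\begin{lemma}\label{lem:digits}
There is $\gamma>0$, independent of $B$ and $b$, such that the following holds for every $\varepsilon>0$ once $B$ is large enough. There are $\gamma$-independent multiples $P_1,P_2\geq1/\varepsilon$ of $M_1$, all of whose prime factors divide $Q$, such that every class modulo $M_0$ contains an integer $r\leq0$ with this property: for $i=1,2$, and for at least $(1-\varepsilon)P_i$ digits $0\leq d<P_i$, some word $w$ satisfies
\begin{equation}\label{eq:conjugate}
T_w(Mx+r)=M(P_ix+d)+r\qquad(x\in\R).
\end{equation}
\end{lemma}

\begin{proof}
The slopes are not all powers of one integer, so some slope $a$ is multiplicatively independent of $Q$. Let $y$ consist of $j_1=\lceil\frac15\log_aB\rceil$ copies of the corresponding letter, and put $A=Q_y=a^{j_1}$. Then $2qAM\leq qB^{1/2}$.

By \lemref{lem:invariant}, for each $0\leq h<2qA$ the $\nu$-probability that $z+Mh\notin D(q)$ is at most $B^{-c/2}$. Averaging over $h$, we find $z\in D(q)$ for which this happens for a proportion at most $2B^{-c/2}$ of the integers $h$ in each of $[0,2q)$ and $[0,2qA)$. In the given class modulo $M_0$, choose $r$ with
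\[
r\equiv z\pmod{M_1},\qquad -z/q-M<r\leq-z/q.
\]
Then choose $0\leq h_0<q$ so that $z_0=z+Mh_0$ satisfies $|z_0+qr|\leq M$.

Call a pair $(P,t)$ \emph{full} if $t+Mh\in D(P)$ for all but $O(B^{-c/2}P)$ integers $0\leq h<P$. The pair $F=(q,z_0)$ is full. Appending $y$ to the words of slope $q$ shows that $F'=(qA,z_0+qC_y)$ is full. Multiply pairs as affine maps, so that $(P,t)(P',t')=(PP',t+Pt')$. By \eqref{eq:basic} and the identity
\[
(t+Mh)+P(t'+Mh')=t+Pt'+M(h+Ph'),
\]
a product of boundedly many full pairs is full. Define the full pairs
\[
(P_1,t_1)=(FF)^{M_0!},\qquad(P_2,t_2)=(F'F)^{M_0!}.
\]

The maps $FF$ and $F'F$ permute $\Z/M_0\Z$, so $P_i\equiv1$ and $t_i\equiv0\pmod{M_0}$. The leftmost factor of each product gives $t_i\equiv z_0\equiv r\pmod{M_1}$. The rightmost factor is $F$, and both $F$ and $F'$ have $0\leq t\ll BP$. Hence $t_i=(P_i/q)z_0+O(BP_i/q)$. It follows that
\[
t_i'=\frac{t_i+(P_i-1)r}{M}
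\]
is an integer, and that $|t'_i|\ll BP_i/q\leq B^{-3}P_i$. A word of slope $P_i$ and translation $t_i+Mh$ satisfies \eqref{eq:conjugate} with $d=t'_i+h$. All but $O(B^{-c/2}P_i)$ digits are therefore obtained.

Finally, $P^v=(Q^{2\ell(v_1+v_2)}a^{j_1v_2})^{M_0!}$. The exponent vectors of $Q$ and $a$ are linearly independent, so the logarithmic height of $Q^ma^n$ is $\gg|m|+|n|$. Thus $P^v$ has logarithmic height $\gg|v|\log B$, while $\log(P_1P_2)\ll\log B$. This gives $\gamma$.
\end{proof}

\section{Percolation in Two Bases}\label{sec:perc}

This section does not depend on the preceding estimates. Fix $\gamma>0$ and an integer $\lambda>\max(65,10/\gamma)$. For $j\geq0$, put
\[
\lambda_j=\lambda^{(j+1)^2},\qquad\mu_j=\lambda^{j+1}\lambda_j,\qquad
\rho_j=\mu_0+\cdots+\mu_{j-1}\leq2\lambda_j/\lambda.
\]
For $\B\subseteq\Z^2$, define $\B_0=\B$ and
\[
\B_{j+1}=\{u\in\B_j:\ \lambda_j<|u-u'|\leq\mu_j\text{ for some }u'\in\B_j\}.
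\]
A site is \emph{$j$-safe} for $\B$ if no point of $\B_j$ is within $\mu_j$ of it, and \emph{safe} if it is $j$-safe for every $j$. Shrinking $\B$ preserves these properties. Call $v\in\Z_{>0}^2$ \emph{balanced} if $1/4\leq v_1/(v_1+v_2)\leq3/4$, and write $[0,v]=[0,v_1]\times[0,v_2]$. A \emph{directed path} has steps $\mathbf e_1$ and $\mathbf e_2$.

\begin{lemma}\label{lem:path}
Let $v$ be balanced and $\B\subseteq[0,v]\cap\Z^2$. If $0$ and $v$ are safe for $\B$, then some directed path from $0$ to $v$ avoids $\B$.
\end{lemma}

\begin{proof}
Use the coordinates $(t,p)=(u_1+u_2,u_1)$, in which $|\cdot|$ is the maximum norm, and put $N=v_1+v_2$. By downward induction on $j$ we construct piecewise linear functions $f_j$ on $[0,N]$ with $f_j(0)=0$, $f_j(N)=v_1$, slopes in $[0,1]$, and
\[
|f_j(t)-p|\geq\lambda_j\qquad\text{for all }(t,p)\in\B_j.
\]
Since $\B$ is finite, $\B_j$ is empty for large $j$. We start there with the linear function.

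Given $f=f_{j+1}$, let $\mathcal N$ be the set of $(t',p')\in\B_j$ with $|f(t')-p'|<\lambda_j$. No point of $\mathcal N$ lies in $\B_{j+1}$. To each point of $\mathcal N$ attach the trapezoid function that equals $4\lambda_j$ for $|t-t'|\leq\lambda_j$ and decreases linearly to zero at $|t-t'|=\lambda_j+\mu_j/4$. Let $g$ be the maximum of these functions, with $g=0$ if $\mathcal N$ is empty, and put $f_j=f+g$. Safety of the endpoints gives $g(0)=g(N)=0$. The Lipschitz constant of $g$ is at most $16\lambda^{-j-1}$. These constants sum to at most $1/4$, so the slopes remain in $[0,1]$.

Let $u=(t,p)\in\B_j$. If $g(t)=0$, then $u\notin\mathcal N$, and the required inequality holds. It also holds if $|f(t)-p|\geq5\lambda_j$. In the remaining case, some $u'=(t',p')\in\mathcal N$ has $|t-t'|<\lambda_j+\mu_j/4$, and then
\[
|u-u'|\leq|t-t'|+6\lambda_j\leq\mu_j.
\]
As $u'\notin\B_{j+1}$, we must have $|u-u'|\leq\lambda_j$. Hence $g(t)=4\lambda_j$ and $|f(t)-p|\leq3\lambda_j$, which gives the inequality again.

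The points $(t,\lfloor f_0(t)\rfloor)$, for $t=0,\ldots,N$, form the required path.
\end{proof}

Now let $P_1,P_2\geq1/\varepsilon$ be $\gamma$-independent, and let $D_i\subseteq\{0,\ldots,P_i-1\}$ have at least $(1-\varepsilon)P_i$ elements. Choose $x$ uniformly in $[0,1)$. For $u\in\Z^2_{\geq0}$, call the edge $u\to u+\mathbf e_i$ \emph{open} if
\[
\lfloor P_i\{P^ux\}\rfloor\in D_i,
\]
and \emph{closed} otherwise. Let $\B(x)$ be the set of sites with a closed outgoing edge.

\begin{lemma}\label{lem:safe}
If $\varepsilon$ is sufficiently small in terms of $\gamma$, there are numbers $\eta_j$ with $\sum_j\eta_j\leq1/4$ such that each site fails to be $j$-safe for $\B(x)$ with probability at most $\eta_j$.
\end{lemma}

\begin{proof}
A \emph{$0$-witness} at $u$ is the set $\{u\}$. A \emph{$(j+1)$-witness} at $u$ is the union of a $j$-witness at $u$ and a $j$-witness at some $u'$ with $\lambda_j<|u-u'|\leq\mu_j$. A $j$-witness at $u$ lies within $\rho_j$ of $u$, and it has $2^j$ points because $2\rho_j<\lambda_j$. If $u\in\B(x)_j$, then $\B(x)$ contains such a witness. The number $N_j$ of $j$-witnesses at $u$ satisfies $N_{j+1}\leq(2\mu_j+1)^2N_j^2$. Since $\sum_j2^{-j}\log(2\mu_j+1)$ converges, $N_j\leq C^{2^j}$ for some $C=C(\lambda)$.

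Put $P_*=P_1P_2$. We claim that, for every witness $W$,
\begin{equation}\label{eq:dissociated}
\sum_{w\in W}h_wP^w=0,\quad h_w\in\Z,\quad|h_w|\leq P_*^2
\qquad\Longrightarrow\qquad h_w=0\ \text{ for all }w.
\end{equation}
This is clear for a $0$-witness. For a $(j+1)$-witness, write the sums over its two halves as $P^uy$ and $P^{u'}y'$. If they vanish, apply induction. Otherwise $P^{u-u'}=-y'/y$. Both $P_*^{2\rho_j}y$ and $P_*^{2\rho_j}y'$ are integers of absolute value at most $2^jP_*^{2+4\rho_j}$. Thus $\gamma$-independence gives
\[
\gamma\lambda_j\leq j+2+4\rho_j\leq10\lambda_j/\lambda,
\]
contrary to the choice of $\lambda$.

A site $u\geq0$ belongs to $\B(x)$ exactly when $\{P^ux\}$ lies in a fixed set $Z$. This set is a union of at most $P_1+P_2$ intervals of total length at most $2\varepsilon$. For any interval $I\subseteq\T$ and integer $H\geq1$, Selberg's majorant is a trigonometric polynomial of degree at most $H$ that is at least $\mathbf 1_I$ and has mean $|I|+1/(H+1)$ \cite[Chapter~1]{Montgomery}. Summing these with $H=P_*^2$ gives $\phi\geq\mathbf 1_Z$ of degree at most $P_*^2$ and mean at most $3\varepsilon$. For a $j$-witness $W\subseteq\Z_{\geq0}^2$, \eqref{eq:dissociated} yields
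\[
\PP\bigl(W\subseteq\B(x)\bigr)\leq\int_0^1\prod_{w\in W}\phi(P^wx)\,dx
=\Bigl(\int_0^1\phi\Bigr)^{2^j}\leq(3\varepsilon)^{2^j}.
\]
We may therefore take $\eta_j=(2\mu_j+1)^2(3C\varepsilon)^{2^j}$.
\end{proof}

Say that a set $S$ of positive integers \emph{fills} a Borel set $F\subseteq\Zh$ if, for every $\eta>0$, there is a clopen set $G\subseteq\Zh$ such that $\haar(F\setminus G)\leq\eta$ and the positive integers in $G\setminus S$ have upper density at most $\eta$. In this case the lower density of $S$ is at least $\haar(F)$.

\begin{lemma}\label{lem:fill}
Let $\varepsilon$ be as in \lemref{lem:safe}, and let $S'$ be the orbit of an integer $s'\geq1$ under the maps $y\mapsto P_iy+d$ with $d\in D_i$, $i=1,2$. Then $S'$ fills a closed set $F_0$ with $\haar(F_0)\geq3/4$, defined by congruences modulo powers of $P_1P_2$. The real attractor of the inverse maps has Lebesgue measure at least $1/2$.
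\end{lemma}

\begin{proof}
Put $n_u=\lfloor P^u(s'+x)\rfloor$. Then $n_0=s'$ and
\[
n_{u+\mathbf e_i}=P_in_u+\lfloor P_i\{P^ux\}\rfloor.
\]
Hence an open directed path from $0$ to $v$ implies $n_v\in S'$. Let $\B^v\subseteq\B(x)$ consist of the sites with a closed outgoing edge contained in $[0,v]$. If $v$ is balanced and both $0$ and $v$ are safe for $\B^v$, then \lemref{lem:path} supplies such a path.

The configuration near $v$ is determined by congruences on $n_v$. For $z\in\Zh$, let $\mathcal C(z)$ be the set of $w\in\Z_{\geq0}^2$ such that, for some $i$ with $w_i\geq1$,
\[
\bigl\lfloor(z\bmod P^w)/P^{w-\mathbf e_i}\bigr\rfloor\notin D_i.
\]
Since $n_{v-w}=\lfloor n_v/P^w\rfloor$, we have $v-\B^v=\mathcal C(n_v)\cap[0,v]$. Let $G_R$ be the set of $z$ for which $0$ is $j$-safe for $\mathcal C(z)$ for all $j\leq R$. This condition involves only sites within $2\mu_R$ of the origin, so it depends only on $z$ modulo $(P_1P_2)^{2\mu_R}$. If $v_1,v_2\geq2\mu_R$, then $n_v\in G_R$ exactly when $v$ is $j$-safe for $\B^v$ for all $j\leq R$. Moreover, $n_v$ is uniform modulo $P^v$. By \lemref{lem:safe}, $\haar(G_R)\geq3/4$. The sets $G_R$ decrease, so $F_0=\bigcap_RG_R$ has measure at least $3/4$.

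Let $\eta>0$. The origin is safe for $\B(x)$ on a set of $x$ of positive measure. By Lebesgue's density theorem, there is an interval $J\subseteq(0,1)$ in which it is safe outside a set of measure $\eta|J|$. Choose $R$ with $\sum_{j>R}\eta_j\leq\eta|J|$, and let $v$ be balanced with $v_1,v_2\geq2\mu_R$. For all $x\in J$ outside a set of measure $2\eta|J|$, the origin is safe and $v$ is $j$-safe for all $j>R$. For these $x$, the condition $n_v\in G_R$ implies $n_v\in S'$. Consequently, the interval $I_v=P^v(s'+J)$ contains at most $2\eta|I_v|+2$ integers of $G_R\setminus S'$.

Because $\log P_1/\log P_2$ is irrational, the gaps between the numbers $\log P^v$, for such $v$, tend to zero. Indeed, one may add the vectors $(n,n)$ to a finite set of vectors whose values of $\log P^v$ are as dense as desired in $[0,\log(P_1P_2)]$. The ratio of the endpoints of $I_v$ is a constant in $(1,2]$. We can therefore choose a sequence of these intervals covering all large real numbers with multiplicity at most $3$. Those meeting $[1,X]$ lie in $[1,2X]$, and there are $O(\log X)$ of them. Hence the positive integers in $G_R\setminus S'$ have upper density at most $12\eta$. Thus $S'$ fills $F_0$.

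Finally, for each $n$, both $0$ and $(n,n)$ are safe with probability at least $1/2$. By K\H{o}nig's lemma, an infinite open path from $0$ exists with probability at least $1/2$. Such a path expresses $x$ as $\sum_{t\geq1}d_t/(P_{i_1}\cdots P_{i_t})$ with $d_t\in D_{i_t}$. Then $-x$ belongs to the attractor of the inverse maps.
\end{proof}

\section{Orbits and Their Closures}

\begin{proof}[Proof of \thmref{thm:main}]
Fix $\delta>0$. Take $M_0$ from \lemref{lem:decay}, then $\gamma$ from \lemref{lem:digits}, and then $\varepsilon$ from \lemref{lem:safe}. For large $B$, \lemref{lem:digits} applies to all $b$ outside a set of probability $2\delta$. Fix such a vector $b$ and any seed $s\geq1$. Choose $r\equiv s\pmod{M_0}$ as in that lemma, and let $D_1,D_2$ be the resulting digit sets.

Any one of the maps in \eqref{eq:conjugate} sends $s$ to $P_i(s-r)+Md+r$. This is congruent to $r$ modulo $M$, because $M_1\mid P_i$ and $M_0\mid s-r$. Hence $S$ contains $Ms'+r$ for some integer $s'$, and $s'\geq1$ since $r\leq0$. By \eqref{eq:conjugate}, $S\supseteq MS'+r$, with $S'$ as in \lemref{lem:fill}. Therefore $S$ fills $MF_0+r$, and its lower density is at least $3/(4M)$. In the same way, $K$ contains the image under $y\mapsto My+r$ of the attractor in \lemref{lem:fill}, so $K$ has positive measure. Since $\delta$ is arbitrary, both assertions hold for almost all $b$.
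\end{proof}

The proof gives slightly more. Let $\Pi$ be the set of primes dividing the slopes, and put $\Z_\Pi=\prod_{p\in\Pi}\Z_p$. The set $MF_0+r$ is a union of cosets of $M_0\prod_{p\notin\Pi}\Z_p$. Thus, for almost all $b$, there is an integer $M_0$, divisible by no prime of $\Pi$, such that
\begin{equation}\label{eq:extra}
\parbox{0.82\textwidth}{the orbit of each $s\geq1$ fills a subset of $s+M_0\Zh$ that has positive measure and is the inverse image of a subset of $\Z_\Pi\times\Z/M_0\Z$.}
\end{equation}

We also need the strong density theorem of Jessen, Marcinkiewicz, and Zygmund \cite{JMZ} in the following form. If $F\subseteq\Zh$ is the inverse image of a Borel subset of $\Z_\Pi\times\Z/M_0\Z$, then for almost every $z$,
\begin{equation}\label{eq:strong}
\frac{\haar(F\cap(z+dM_0\Zh))}{\haar(z+dM_0\Zh)}\longrightarrow\mathbf 1_F(z)
\qquad\text{as }d=\prod_{p\in\Pi}p^{n_p},\quad\min_pn_p\to\infty.
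\end{equation}
Indeed, these averages are compositions of conditional expectations, one for each $p\in\Pi$. Applying Doob's inequality once for each prime bounds their maximal function in $L^2$, and convergence is immediate for the dense class of locally constant functions.

\begin{proof}[Proof of \thmref{thm:local}]
Call $I\subseteq\{1,\ldots,k\}$ \emph{large} if $\sum_{i\in I}1/a_i>1$. The slopes are distinct, so every large subsystem satisfies the hypotheses of \thmref{thm:main}. For almost all $b$, \eqref{eq:extra} holds for all large subsystems simultaneously. Fix such a vector $b$ and an orbit $S$.

The sets filled by $S$ are closed under countable unions. They are also closed under each $T_i$. To see this, note that $T_i$ maps clopen sets to clopen sets, divides Haar measure by $a_i$, preserves $S$, and takes integer values on $\Zh$ only at integers. We shall cover almost all of $\overline S$ by countably many filled sets.

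By compactness,
\[
\overline S=\{s\}\cup\bigcup_iT_i(\overline S).
\]
Hence every $z\in\overline S\setminus S$ admits an infinite sequence of letters $i_1,i_2,\ldots$ such that
\[
z=T_{i_1\cdots i_n}(z_n),\qquad z_n\in\overline S,\qquad z_n=T_{i_{n+1}}(z_{n+1})
\qquad(n\geq0).
\]
Let $Z_I$ be the set of $z\in\overline S$ admitting such a sequence that uses only letters of $I$, each infinitely often. Then $\overline S$ is covered by the countable set $S$ and the countably many sets $T_w(Z_I)$. It suffices to cover each $Z_I$, up to a null set, by a filled set.

If $I$ is not large, then $\sum_{i\in I}1/a_i<1$ by hypothesis. For every $n$, the set $Z_I$ lies in $\bigcup_{w\in I^n}T_w(\Zh)$, which has measure at most $(\sum_{i\in I}1/a_i)^n$. Thus $Z_I$ is null.

Suppose that $I$ is large, and let $\Pi$ and $M_0$ refer to this subsystem. In each class $\rho$ modulo $M_0$ that meets $S$, choose an element of $S$ as a seed. By \eqref{eq:extra}, $S$ fills a set $F_\rho\subseteq\rho+M_0\Zh$ of positive measure. There are finitely many classes, so each $F_\rho$ has relative measure at least some $c_I>0$ in its class. Put
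\[
F=\bigcup_\rho\ \bigcup_{n\geq0}\ \bigcup_{w\in I^n}T_w(F_\rho).
\]
This set is filled by $S$, and it is the inverse image of a subset of $\Z_\Pi\times\Z/M_0\Z$.

Let $z\in Z_I$, and put $w_n=i_1\cdots i_n$. Since $z_n\in\overline S$, its class modulo $M_0$ meets $S$. Therefore $F$ has relative measure at least $c_I$ in
\[
T_{w_n}(z_n+M_0\Zh)=z+Q_{w_n}M_0\Zh.
\]
Every letter of $I$ occurs infinitely often, so the exponent in $Q_{w_n}$ of each prime of $\Pi$ tends to infinity. By \eqref{eq:strong}, almost every point of $Z_I$ lies in $F$.

It follows that the lower density of $S$ is at least $\haar(\overline S)$. Its upper density is at most $\haar(\overline S)$, because $\overline S$ is a decreasing intersection of clopen sets containing $S$. If $\sum_i1/a_i>1$, the density is positive by \thmref{thm:main}. Otherwise no subsystem is large, and $\overline S$ is null.
\end{proof}

\end{document}
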